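# Sum rules for nucleon-resonance contributions to the $p\bar p\to\eta_c\eta$ reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a Born prediction for $p\bar p\to\eta_c\eta$ that has no form factor and needs neither fitted phases nor the $\eta NN$ coupling as input. The exchanged states are the nucleon, $N(1535)$, $N(1650)$, $N(1895)$ and $N(1710)$, as in the recent calculation of Liu and Liu. We require the Adler condition and a fixed-angle falloff $s^3\,d\sigma/dt\to0$. These conditions remove all off-shell and contact ambiguities and impose three complex sum rules. The cross section at every energy and angle then becomes an exact linear combination of the three $S_{11}$ strengths in $\eta_c\to p\bar p\eta$. The same three numbers predict the $N(1710)$ coupling and four phases, close to the values in the published fit to BESIII data, which did not impose the sum rules. Between $\sqrt s=3.6$ and $5.0$ GeV we find $0.22$–$0.53$ nb for the constructive BESIII solution (C) and $0.60$–$1.45$ nb for the destructive one (D), 3 to 14 times below the earlier predictions. The conditional ranges for C and D, which previously overlapped, are disjoint at all four reference energies. The sum rules also give $g_{\eta NN}\simeq4.2$ for C and $7.0$ for D.

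## I. Introduction

Charmonium production together with a light meson is part of the antiproton program of $\bar{\rm P}$ANDA [1]. Its rate has been estimated with soft-pion methods [2], by crossing from three-body decays [3], and with baryon-exchange models [4–6]. Barnes and Li found that pseudoscalar nucleon exchange gives a node at $90^\circ$ in $p\bar p\to\eta_c\pi^0$ [4]. Nucleon exchange was later applied to $\eta_c\eta$ [5], and resonances were added for the vector channels $\psi\eta$ [6].

The BESIII Collaboration has now observed $\eta_c\to p\bar p\eta$, with a branching fraction of $0.90\times10^{-3}$ (Solution C) or $2.42\times10^{-3}$ (Solution D) [7]. Liu and Liu fitted its mass spectra with the nucleon and four resonances and crossed the amplitude to the production region [8]. Theirs is the most complete prediction available. It depends on four fitted moduli, four fitted phases, an assumed $g_{\eta NN}$ and a cutoff. Near threshold the fit uncertainty makes Solutions C and D overlap. At 5 GeV the cutoff changes the rate by more than a factor of two.

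The underlying difficulty is that the decay constrains poles much better than it constrains the smooth terms accompanying them. For example, Song, Ren and Oset described the same decay with meson–baryon rescattering and found two fits of similar quality whose direct terms differ by more than an order of magnitude [9]. Production takes place far from the poles, where smooth terms matter greatly.

In this work we fix those terms by chiral symmetry and high-energy behavior. The tools are classical: the Adler condition [10], superconvergence [11], and Weinberg's combination of soft-meson theorems with asymptotic constraints on tree graphs [12]. Related sum rules have been tested in $\pi K$ and $\pi N$ scattering [13]. To our knowledge they have not been used to connect charmonium decay with associated production. Here they are strong enough to solve the five-pole model in closed form, and the decay fit provides a test of them.

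Section II derives and solves the sum rules. Section III expresses the cross section through three decay strengths and carries out the test. Section IV gives the predictions and their limitations, and Sec. V summarizes. Explicit functions and integrals are in the Appendix.

## II. Production mechanism of $p\bar p\to\eta_c\eta$

Consider $p(p_a)\,\bar p(p_b)\to\eta_c(k_c)\,\eta(k)$, with $q_t=p_a-k$, $q_u=p_a-k_c$, $t=q_t^2$ and $u=q_u^2$. Let $m$ be the nucleon mass and $E=\sqrt s/2$. In the center-of-mass frame, $p_i$ and $p_f$ are the initial and final momenta and $\theta$ is the angle between the $\eta$ and the proton. With $c=\cos\theta$,

$$
t,u=t_0\pm2p_ip_fc,\qquad t_0=m^2+\tfrac12\,(m_{\eta_c}^2+m_\eta^2-s). \tag{1}
$$

Parity allows two invariant amplitudes,

$$
\mathcal M=\bar v(p_b)\,[A(t,u)+B(t,u)\not k]\,u(p_a). \tag{2}
$$

Charge conjugation makes $A$ even and $B$ odd under $t\leftrightarrow u$. The spin trace is

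$$
\sum|\mathcal M|^2=8p_i^2|A|^2+16mp_ip_fc\,{\rm Re}(AB^*)+8p_f^2(E^2-p_i^2c^2)|B|^2 .
$$

Completing the square and averaging over spins gives

$$
\frac{d\sigma}{dc}=\frac{p_f}{16\pi s\,p_i}\left(|H_\parallel|^2+|H_\perp|^2\right),\qquad
H_\parallel=p_iA+mp_fc\,B,\quad H_\perp=Ep_f\sin\theta\,B. \tag{3}
$$

**General exchange amplitude.** By the Dirac equation, any local vertex for a spin-1/2 baryon of momentum $q$ reduces to a polynomial in $\not q$, times $\gamma_5$ if the parity is positive. Each exchange graph is therefore a rational function of $w=\not q$ between the external spinors. Since $\gamma_5(\not q-m_R)^{-1}\gamma_5=-(\not q+m_R)^{-1}$, negative-parity states give poles at $w=+m_R$ and positive-parity states at $w=-m_R$. This is the usual MacDowell arrangement [14].

We collect the poles in

$$
\Sigma(w)=\sum_{i=0}^{4}\frac{r_i}{w-w_i}. \tag{4}
$$

The positions and residues are listed in Table I. The masses, coupling products $C_i$ and phases $\phi_i$ are defined as in Ref. [8], with $C_N=g_{\eta NN}g_{\eta_cNN}>0$. The factor in $r_4$ arises because the derivative vertex of that work gives the function $-C_4e^{i\phi_4}(w-m)^2/[4m^2(w-w_4)]$.

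**Table I.** Pole positions and residues. We also use $m_{\eta_c}=2.9841$ GeV and $m_\eta=0.5479$ GeV.

| $i$ | State | $w_i$ (GeV) | $r_i$ |
|---|---|---|---|
| 0 | $N(939)$ | $-0.9383$ | $-C_N$ |
| 1 | $N(1535)$ | $1.530$ | $C_1e^{i\phi_1}$ |
| 2 | $N(1650)$ | $1.650$ | $C_2e^{i\phi_2}$ |
| 3 | $N(1895)$ | $1.895$ | $C_3e^{i\phi_3}$ |
| 4 | $N(1710)$ | $-1.710$ | $-\dfrac{(m-w_4)^2}{4m^2}\,C_4e^{i\phi_4}$ |

Between the spinors, $\not q_t\to m-\not k$ and $\not q_u\to m+\not k$. The most general tree amplitude with these exchanges is thus

$$
A=a(t)+a(u)+P_A,\qquad B=b(t)-b(u)+P_B, \tag{5}
$$

$$
a(t)=\sum_i\frac{r_i(m+w_i)}{t-w_i^2},\qquad b(t)=-\sum_i\frac{r_i}{t-w_i^2}. \tag{6}
$$

The polynomials $P_A(t,u)$ and $P_B(t,u)$ contain all contact interactions and all dependence on the choice of vertices. They cannot be ignored. By Eq. (3), a constant $P_A=0.04\ {\rm GeV}^{-1}$ alone gives $0.75$ nb at $3.6$ GeV, as much as the whole Solution C prediction of Ref. [8]. In the decay, the same constant is only 4% of the $N(1650)$ peak amplitude of $0.9\ {\rm GeV}^{-1}$.

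**The two conditions.** In place of form factors we impose the following.

(i) *Fixed-angle falloff.* On an open interval of angles, $s^3\,d\sigma/dt\to0$ as $s\to\infty$.

This is much weaker than the QCD counting rule $d\sigma/dt\sim s^{-8}$ for ten valence fields [15]. The amplitude of Ref. [8] also satisfies it, but by means of form factors that add unphysical poles at $t=m_i^2\pm i\Lambda_i^2$.

(ii) *Adler condition.*

$$
A(m^2,m^2)=C_N/m. \tag{7}
$$

To obtain Eq. (7), note that the $\eta_c$ is a chiral singlet. In the chiral limit, the amplitude for a soft Goldstone boson is then given by axial-vector emission from the external baryons, up to terms that vanish with $k$ [10]. In the $t$-channel nucleon graph this replaces $\gamma_5u$ by

$$
-\not k\gamma_5u/2m=(\not q_t+m)\gamma_5u/2m .
$$

The function $-C_N/(w+m)$ is thereby multiplied by $(m-w)/2m$ and becomes $-C_N/(w+m)+C_N/2m$. The $u$-channel graph gains the same constant. The nucleon pole does not contribute to $A$, because $m+w_0=0$, and $k=0$ corresponds to $t=u=m^2$. This gives Eq. (7). For the physical $\eta$ it is a leading-order relation, which we examine in Sec. IV C.

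**Sum rules.** Conditions (i) and (ii) hold if and only if $P_A=P_B=0$ and

$$
\sum_ir_i=0,\qquad \sum_ir_i\,(m+w_i)=0,\qquad \sum_i\frac{r_i}{m-w_i}=0. \tag{8}
$$

The derivation is as follows. Since $d\sigma/dt\sim(|H_\parallel|^2+|H_\perp|^2)/s^2$, condition (i) states that both $H$'s are $o(s^{-1/2})$. From $H_\perp$ we get $B=o(s^{-3/2})$. Inserting this in $H_\parallel$ gives $A=o(s^{-1})$.

At fixed angle, $t\simeq-s(1-c)/2$ and $u\simeq-s(1+c)/2$, so the pole terms tend to zero. If either polynomial were nonzero, its homogeneous part of highest degree would have to vanish on an open set of directions, which is impossible. Hence $P_A=P_B=0$, and

$$
A=\Big(\frac1t+\frac1u\Big)\sum_ir_i(m+w_i)+O(s^{-2}),\qquad
B=\Big(\frac1u-\frac1t\Big)\sum_ir_i+O(s^{-2}).
$$

Both sums must vanish, which gives the first two rules. Conversely, if they vanish then $A,B=O(s^{-2})$ and $d\sigma/dt=O(s^{-4})$. Finally, Eq. (6) gives $A(m^2,m^2)=2\sum_{i\ge1}r_i/(m-w_i)$. Since $r_0/(m-w_0)=-C_N/2m$, Eq. (7) is the third rule.

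**Solution.** Equation (8) says that $\Sigma(w)=O(w^{-3})$ at infinity and $\Sigma(m)=0$. Over the common denominator of degree five, the numerator of $\Sigma$ is then $(w-m)$ times a linear polynomial. That polynomial is fixed by the residues at $w_0$ and $w_2$. With $Q(w)=(w-w_1)(w-w_3)(w-w_4)$, the general solution is

$$
\Sigma(w)=\frac{w-m}{Q(w)}\left[\frac{n_0\,C_N}{w+m}+\frac{n_1\,r_2}{w-w_2}\right], \tag{9}
$$

$$
n_0=\frac{Q(-m)}{2m}=2.8759\ {\rm GeV}^2,\qquad n_1=\frac{Q(w_2)}{w_2-m}=-0.1388\ {\rm GeV}^2 .
$$

Its remaining residues are

$$
\begin{aligned}
r_1&=-0.58295\,C_N-0.57872\,r_2,\\
r_3&=\phantom{-}0.73799\,C_N-0.41191\,r_2,\\
r_4&=\phantom{-}0.84496\,C_N-0.00937\,r_2 .
\end{aligned} \tag{10}
$$

The whole amplitude depends on three real numbers: $C_N$ and the complex $r_2$. Its damping at large momentum transfer comes from cancellations among physical states.

## III. Determination of model parameters from $\eta_c\to p\bar p\eta$

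### A. Decay strengths and relation to production

Under crossing, $t$ and $u$ become the squared $N\eta$ masses of the decay. The residues $r_i$ are common to both processes in the narrow-width approximation. We call $x_j=|r_j|^2=C_j^2$, for $j=1,2,3$, the $S_{11}$ strengths. They set the isolated intensities of these three resonances in the decay.

Define $X=C_N^2$ and $Y=C_N\,{\rm Re}\,r_2$. Taking squared moduli in Eq. (10) gives

$$
\begin{aligned}
x_1&=0.33983\,X+0.67474\,Y+0.33492\,x_2,\\
x_3&=0.54464\,X-0.60797\,Y+0.16967\,x_2 .
\end{aligned}
$$

This linear system is nonsingular, with solution

$$
\begin{aligned}
X&=1.0590\,x_1-0.5541\,x_2+1.1753\,x_3,\\
Y&=0.9487\,x_1-0.2173\,x_2-0.5920\,x_3 .
\end{aligned} \tag{11}
$$

By Eq. (9), $(H_\parallel,H_\perp)=C_N\,\mathbf h_0+r_2\,\mathbf h_1$. The vectors $\mathbf h_0$ and $\mathbf h_1$ are real in the production region and depend only on masses and kinematics. Therefore

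$$
\frac{d\sigma}{dc}=S_{00}X+2S_{01}Y+S_{11}x_2,\qquad S_{kl}=\frac{p_f}{16\pi s\,p_i}\,\mathbf h_k\cdot\mathbf h_l . \tag{12}
$$

Substituting Eq. (11) gives the main result,

$$
\boxed{\ \frac{d\sigma}{d\cos\theta}=\kappa_1\,C_{1535}^2+\kappa_2\,C_{1650}^2+\kappa_3\,C_{1895}^2\ } \tag{13}
$$

with

$$
\begin{aligned}
\kappa_1&=1.0590\,S_{00}+1.8974\,S_{01},\\
\kappa_2&=-0.5541\,S_{00}-0.4346\,S_{01}+S_{11},\\
\kappa_3&=1.1753\,S_{00}-1.1839\,S_{01}.
\end{aligned} \tag{14}
$$

Equation (13) is exact for the class of amplitudes (5) under conditions (i) and (ii). It includes all interference terms, although no phase appears in it. The reason is that eliminating $C_N$ from Eq. (10) gives a triangle in the complex plane,

$$
0.738\,r_1+0.667\,r_2+0.583\,r_3=0, \tag{15}
$$

whose sides determine its angles. The rate is nonnegative whenever the sides obey the triangle inequalities.

### B. Test of the sum rules and resonance contributions

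We use the moduli fitted in Ref. [8] at its reference cutoff:

$$
\begin{aligned}
\text{C:}\quad&10^2(C_1,C_2,C_3)=\big(7.64^{+0.73}_{-0.69},\ 7.23^{+0.53}_{-0.55},\ 5.28^{+0.56}_{-0.60}\big),\\
\text{D:}\quad&10^2(C_1,C_2,C_3)=\big(12.62^{+1.18}_{-1.11},\ 11.81^{+0.87}_{-0.90},\ 8.72^{+0.91}_{-0.98}\big).
\end{aligned} \tag{16}
$$

The triangle inequalities hold throughout these intervals. Equation (11) gives $C_N=0.0810$ and $\phi_2=62.0^\circ$ for Solution C, and $C_N=0.1344$ and $\phi_2=61.5^\circ$ for Solution D. The sign of $\phi_2$ is a twofold ambiguity that does not affect Eq. (13), and we choose it to match the fit.

Equation (10) now predicts the other five parameters of that fit. Table II gives the comparison.

**Table II.** Central predictions from the three moduli in Eq. (16), against the fitted values of Ref. [8]. Errors are shown where they were published.

| Quantity | Predicted (C) | Fitted (C) | Predicted (D) | Fitted (D) |
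|---|---|---|---|---|
| $\phi_{1650}-\phi_{1535}$ | $-147^\circ$ | $(-155\pm7)^\circ$ | $-147^\circ$ | $(-155\pm7)^\circ$ |
| $\phi_{1895}-\phi_{1535}$ | $121^\circ$ | $116^\circ$ | $122^\circ$ | $115^\circ$ |
| $\phi_{1710}-\phi_{1535}$ | $-29^\circ$ | $-56^\circ$ | $-29^\circ$ | $-58^\circ$ |
| $\phi_{1535}$ | $-151^\circ$ | $(-100\pm36)^\circ$ | $-152^\circ$ | $(-101\pm46)^\circ$ |
| $10^2C_{1710}$ | $3.42$ | $4.11^{+0.55}_{-0.60}$ | $5.68$ | $6.78^{+0.85}_{-0.94}$ |

The three quantities with published errors agree within 1.5 standard deviations. The other two differ by about $6^\circ$ and $28^\circ$. In particular, the strong destructive interference between $N(1535)$ and $N(1650)$, an empirical finding of Ref. [8], follows here from Eq. (15).

The second rule in Eq. (8) can be tested separately, since it involves neither the nucleon nor chiral symmetry. The fitted moduli and phases of Solution C give

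$$
\Big|\sum_{i\ge1}r_i(m+w_i)\Big|=0.013\ {\rm GeV},\qquad \sum_{i\ge1}|r_i(m+w_i)|=0.588\ {\rm GeV}. \tag{17}
$$

The four terms cancel to 2%, and the remainder is smaller than the error of the largest single term. Solution D gives the same percentage. It is not an independent test, because both solutions were fitted to the same spectral shapes.

The sum rules also determine the $\eta NN$ coupling. With $g_{\eta_cNN}=0.01915$, obtained from $\eta_c\to p\bar p$ [8], we find

$$
g_{\eta NN}=4.2\ \ [3.4,\,4.9]\quad\text{(C)},\qquad g_{\eta NN}=7.0\ \ [5.8,\,8.2]\quad\text{(D)}. \tag{18}
$$

The brackets are the extremes over the intervals in Eq. (16). Both ranges lie below the value $8.99$ assumed in Ref. [8]. The Goldberger–Treiman relation gives $3.4\pm0.5$ [16], and photoproduction suggests a still smaller coupling [17]. Within this framework, existing information therefore favors Solution C.

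## IV. Numerical results and discussion

### A. Total cross sections

Integrating Eq. (13) over the angle gives Table III. Because the result is linear in the $x_j$, its extremes over the intervals in Eq. (16) occur at their endpoints. Those intervals are the projections of the $\Delta\chi^2\le1$ region used in Ref. [8]. Our ranges therefore cover that entire region, whatever the correlations among the parameters.

**Table III.** Integrated coefficients and Born cross sections, all in nb. The two errors on the results of Ref. [8] are from its fit and from its cutoff scan.

| $\sqrt s$ (GeV) | $(\kappa_1,\kappa_2,\kappa_3)$ | $\sigma_C$ | $\sigma_D$ | $\sigma_C$, Ref. [8] | $\sigma_D$, Ref. [8] |
|---|---|---|---|---|---|
| 3.60 | $(30.6,-17.8,46.9)$ | 0.22 [0.14, 0.30] | 0.60 [0.40, 0.81] | $0.73^{+0.48}_{-0.33}{}^{+0.15}_{-0.21}$ | $1.75^{+1.26}_{-0.86}{}^{+0.42}_{-0.54}$ |
| 4.00 | $(49.5,-27.0,65.2)$ | 0.33 [0.22, 0.45] | 0.91 [0.61, 1.22] | $4.54^{+0.92}_{-0.74}{}^{+0.95}_{-1.69}$ | $7.15^{+2.18}_{-1.72}{}^{+2.02}_{-2.81}$ |
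| 4.50 | $(74.5,-39.2,86.7)$ | 0.47 [0.31, 0.64] | 1.30 [0.88, 1.76] | $6.52^{+0.73}_{-0.61}{}^{+2.10}_{-2.80}$ | $8.96^{+1.70}_{-1.40}{}^{+3.59}_{-4.05}$ |
| 5.00 | $(84.4,-44.1,95.1)$ | 0.53 [0.35, 0.72] | 1.45 [0.98, 1.96] | $6.49^{+0.53}_{-0.45}{}^{+2.53}_{-2.92}$ | $8.34^{+1.22}_{-1.02}{}^{+3.95}_{-3.94}$ |

The predicted rates are lower than those of Ref. [8] by factors of 3 to 14. Part of this comes from the smaller $\eta NN$ coupling. The rest comes from the different behavior of the amplitude away from its poles.

The ratio $\sigma_D/\sigma_C$ is $2.75$ at all four energies, whereas in Ref. [8] it falls from about $2.4$ to $1.3$. There, a nucleon term common to both solutions dilutes the difference. Here the nucleon residue scales with the resonance residues, so no dilution occurs.

The ranges for C and D are disjoint at each energy in Table III. The earlier ranges overlap at each of these energies once the fit error or the cutoff variation is allowed for. Both sets of ranges are conditional: they omit the normalization errors of the BESIII branching fractions, about 25%, and the model dependence discussed in Sec. IV C.

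### B. Differential angular distributions

At $\theta=90^\circ$, charge conjugation gives $B=0$, so the rate measures $|A|^2$ alone. The node of Ref. [4] expresses the fact that pseudoscalar nucleon exchange has $A=0$. Such an amplitude violates Eq. (7), so chiral symmetry already requires a term that fills the node.

At this angle the two solutions can be shown to separate at every energy. Write $a=C_Na_0+r_2a_1$ and $\xi=a_1(t_0)/a_0(t_0)$. The functions in the Appendix give $-0.22<\xi<0$ for all $t_0<0$, which includes the whole physical region. The rate is a positive kinematic factor times

$$
X+2\xi Y+\xi^2x_2=(1.059+1.897\xi)\,x_1+(\xi^2-0.435\xi-0.554)\,x_2+(1.175-1.184\xi)\,x_3 .
$$

On this interval the three coefficients have signs $(+,-,+)$. Taking the corresponding endpoints in Eq. (16), the smallest value for D exceeds the largest value for C by

$$
(32+37\xi+116\xi^2)\times10^{-4}>0 . \tag{19}
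$$

The reaction is isotropic at threshold, so Eq. (19) also separates the total cross sections in that limit.

Table IV gives the central rates and the normalized density $f_s(0)=\sigma^{-1}d\sigma/dc$ at $c=0$.

**Table IV.** Predictions at $\theta=90^\circ$. The value of $f_s(0)$ is the same for C and D to about 1%.

| $\sqrt s$ (GeV) | 3.60 | 4.00 | 4.50 | 5.00 |
|---|---|---|---|---|
| $d\sigma_C/dc$ (nb) | 0.114 | 0.082 | 0.031 | 0.013 |
| $d\sigma_D/dc$ (nb) | 0.313 | 0.225 | 0.086 | 0.035 |
| $f_s(0)$ | 0.53 | 0.25 | 0.066 | 0.024 |

The shape thus tests the sum rules without knowledge of which solution is correct, and the normalization then selects the solution. Two features are distinctive.

First, at $3.60$ GeV the distribution has a shallow maximum at $90^\circ$, where Ref. [8] finds a minimum.

Second, the forward rate has a deep dip as a function of energy. At $\theta=0$ we have $H_\perp=0$, and the two terms in $H_\parallel$ interfere destructively. The coefficient of $C_N$ in $H_\parallel$ changes from $+0.027$ at $3.85$ GeV to $-0.034$ at $3.90$ GeV. At its zero, near $3.87$ GeV, only the small $r_2$ term survives. The forward and backward rates there are about 60 times smaller than the rate at $90^\circ$.

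### C. Model dependence

**Omitted resonances.** At $90^\circ$ the argument extends to exchanges of any spin. On the line $t=u=z$, any finite set of baryon exchanges with local vertices gives a rational function $\mathcal A(z)=A(z,z)$. Denote its simple poles by $\mu_R=m_R^2$ and their residues by $\rho_R$.

Suppose that the falloff in (i) holds at $90^\circ$, so that $\mathcal A=O(z^{-2})$. Then $(z-\mu_1)(z-\mu_3)\mathcal A(z)$ is bounded at infinity and is fixed by its poles and by Eq. (7):

$$
(z-\mu_1)(z-\mu_3)\,\mathcal A(z)=(\mu_1-m^2)(\mu_3-m^2)\frac{C_N}{m}
+\sum_R\rho_R\,\frac{(\mu_R-\mu_1)(\mu_R-\mu_3)}{\mu_R-m^2}\,\frac{z-m^2}{z-\mu_R}. \tag{20}
$$

For a state with mass between $1.530$ and $1.895$ GeV, the first fraction in the sum has modulus at most

$$
\Big(\sqrt{\mu_3-m^2}-\sqrt{\mu_1-m^2}\Big)^2=0.192\ {\rm GeV}^2 .
$$

At threshold, $z=-0.755\ {\rm GeV}^2$, and the second fraction is at most $0.53$. Relative to the leading term, such a state contributes at most $(0.024\ {\rm GeV}^{-1})\,|\rho_R|/C_N$. Even a residue as large as that of the $N(1650)$, $|\rho_2|/C_N=4.6$ GeV, changes the threshold amplitude by no more than about 11% at fixed $C_N$. An additional state would, however, also modify the extraction of $C_N$ in Eq. (11).

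**Chiral symmetry breaking.** The Adler condition receives corrections from the $\eta$ mass and from $\eta$–$\eta'$ mixing, which we have not calculated. As a check we drop it, keep the first two sum rules, and use the fitted moduli and phases of $r_1$, $r_3$ and $r_4$. Eliminating $r_2$ gives

$$
a(t)=\sum_{j=1,3,4}r_j(m+w_j)\left[\frac1{t-w_j^2}-\frac1{t-w_2^2}\right]. \tag{21}
$$

For Solution C at $3.60$ GeV this yields $|a(t_0)|=0.0106\ {\rm GeV}^{-1}$, compared with $0.0110\ {\rm GeV}^{-1}$ from Eq. (13). The near-threshold prediction is therefore stable without chiral input. The same route gives $|C_N|=0.099$ in place of $0.081$. This suggests a systematic uncertainty of roughly 50% at the higher energies, in the same direction for both solutions.

**Saturation.** That five poles saturate Eq. (8) is an assumption. Table II and Eq. (17) support it but do not prove it, and we have no bound on heavier baryons or $s$-channel mesons. Only the two lowest superconvergence relations are imposed. The next one, $\sum_ir_iw_i^2=0$, gives more weight to heavy states and is not satisfied by this basis, since it would require $r_2=20.7\,C_N$. The amplitude accordingly falls as $d\sigma/dt\sim s^{-4}$, more slowly than the full counting rule.

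**Input and rescattering.** We have not refitted the BESIII spectra. The moduli in Eq. (16) come from a Breit–Wigner fit with form factors and different smooth terms. Its authors report that the decay is only weakly sensitive to the cutoff and that the nucleon term is negligible there [8]. The constant generated by their $N(1710)$ vertex is $0.06\ {\rm GeV}^{-1}$, or 7% of the $N(1650)$ peak amplitude. A refit with Eq. (10) imposed may shift the inputs, but it would leave Eq. (13) unchanged. As in Ref. [8], initial-state absorption is omitted.

## V. Summary

We have replaced the form factors of the baryon-exchange model for $p\bar p\to\eta_c\eta$ by two physical conditions, fixed-angle falloff and the Adler condition. For the nucleon and four spin-1/2 resonances with arbitrary local vertices, these conditions are equivalent to the absence of polynomial terms together with the three sum rules (8). The general solution is Eq. (9).

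The cross section is then the linear expression (13). Three decay moduli replace the four moduli, four phases, nucleon coupling and cutoff needed previously. The five fit parameters that are no longer inputs become predictions, and they lie close to their fitted values.

Within this framework, the total rate is $0.22$–$0.53$ nb for Solution C and $0.60$–$1.45$ nb for Solution D between $3.6$ and $5.0$ GeV. The conditional ranges are disjoint at the four reference energies, and at every energy for $\theta=90^\circ$. The implied $\eta NN$ coupling favors Solution C. An amplitude analysis of $\eta_c\to p\bar p\eta$ can test the triangle relation (15), and an antiproton experiment can test the central maximum near threshold and the forward dip near $3.87$ GeV.

## Appendix: Explicit amplitudes and angular integrals

Write $a=C_Na_0+r_2a_1$ and $b=C_Nb_0+r_2b_1$, and let $D(t)=(w_1^2-t)(w_3^2-t)(w_4^2-t)$. Inserting Eq. (10) in Eq. (6) gives, in GeV units,

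$$
a_0=\frac{6.2779-2.2337\,t}{D(t)},\qquad
b_0=2.8759\,\frac{t^2-5.2954\,t+6.7003}{(t-m^2)\,D(t)},
$$

$$
a_1=\frac{(t-m^2)(1.3655-0.4671\,t)}{(w_2^2-t)\,D(t)},\qquad
b_1=0.1388\,\frac{t^2-3.2850\,t+1.0501}{(w_2^2-t)\,D(t)}. \tag{A1}
$$

As checks, $a_0(m^2)=1/2m$, $a_1(m^2)=0$, and $b_0$ has unit residue at $t=m^2$. For $t<0$, the ratio $-a_1/a_0$ is the product of $(m^2-t)/(w_2^2-t)$, which lies between 0 and 1, and a factor between $0.209$ and $0.218$. This is the bound on $\xi$ used in Sec. IV B.

The vectors in Eq. (12) are

$$
\mathbf h_k=\Big(p_i\,[a_k(t)+a_k(u)]+mp_fc\,[b_k(t)-b_k(u)],\ \ Ep_f\sin\theta\,[b_k(t)-b_k(u)]\Big). \tag{A2}
$$

The integrands $S_{kl}$ are even rational functions of $c$. Table V lists their integrals, evaluated with Gauss–Legendre rules of order 4, 6, 8 and 8 at the four energies. The quadrature error, estimated from the nearest pole in $c$, is below 1% of the cross section.

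**Table V.** Coefficients in Eq. (12), in nb.

| $\sqrt s$ (GeV) | $\int S_{00}\,dc$ | $\int S_{01}\,dc$ | $\int S_{11}\,dc$ | $S_{00}(90^\circ)$ | $S_{01}(90^\circ)$ | $S_{11}(90^\circ)$ |
|---|---|---|---|---|---|---|
| 3.60 | 35.98 | −3.93 | 0.44 | 18.89 | −2.05 | 0.223 |
| 4.00 | 52.3 | −3.13 | 0.61 | 13.84 | −1.92 | 0.265 |
| 4.50 | 72.5 | −1.20 | 0.44 | 5.37 | −0.855 | 0.136 |
| 5.00 | 80.5 | −0.43 | 0.31 | 2.20 | −0.377 | 0.065 |

The intervals in Eq. (16) correspond to the following ranges of $10^4x_j$:

| Solution | $10^4x_1$ | $10^4x_2$ | $10^4x_3$ |
|---|---|---|---|
| C | [48.3, 70.1] | [44.6, 60.2] | [21.9, 34.1] |
| D | [132.5, 190.4] | [119.0, 160.8] | [59.9, 92.7] |

Their endpoints give the ranges in Table III and Eq. (18), and the bound (19).
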